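\documentclass[11pt,oneside]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Th}{Th}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\Real}{\mathrm{Re}}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathbb A}
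\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sE}{\mathsf E}
\newcommand{\sI}{\mathsf I}
\newcommand{\sS}{\mathsf S}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Growth of the number of generators]{On the growth rate of the number of generators of an algebra over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over a field $k$ of characteristic $0$ whose automorphism group is not unipotent. Let $g_A(d)$ be the largest number of generators needed by a form of $A$ over a finitely generated $k$-ring of Krull dimension $d$. First, Reichstein and Williams placed $g_A(d)$ between two linear functions of $d$ with different slopes.

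We close the gap up to an additive constant: for every such $A$, we have $g_A(d)=d/\kappa(A)+O(1)$. Here $\kappa(A)$ is an explicit integer, computed from the weights of diagonalizable groups of automorphisms on quotients of $A$ by subalgebras. In particular, we determine when the upper bound of First, Reichstein and Williams has the correct slope, and we show that it can be too large by an arbitrarily large factor.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $k$ is a field of characteristic $0$ and $A$ is a $k$-algebra of finite dimension $n$. Rings are commutative and unital. An \emph{algebra} is a module with finitely many multilinear operations, on which no identities are imposed; thus a unit or an involution may be part of the structure. If $R$ is a $k$-ring, an \emph{$R$-form} of $A$ is an $R$-algebra $B$ that becomes isomorphic to $A\otimes_kS$ over some faithfully flat $R$-ring $S$. The standard examples are projective modules and \'etale, Azumaya and octonion algebras. Let $\gen_R(B)$ be the least number of generators of $B$, and put
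\[ g_A(d)=\max\{\gen_R(B)\mid R \text{ of finite type over } k,\ \dim R\le d,\ B \text{ an $R$-form of } A\}. \]

U.~First and Z.~Reichstein \cite{FR}, extending a theorem of O.~Forster \cite{Forster}, showed that $g_A(d)\le d+\gen_k(A)$. If $\Aut(A)$ is unipotent, then all forms are trivial and $g_A$ is constant. In all other cases $g_A$ grows linearly, by the following theorem of First, Reichstein and B.~Williams. Let $n_{\max}$ be the largest dimension of a proper subalgebra of $\bar A=A\otimes_k\bar k$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{FRW}}]\label{thm.frw}
If $\Aut(A)$ is not unipotent, then
\[ \frac{d}{2n}-O(1)\ \le\ g_A(d)\ \le\ \Big\lfloor\frac{d}{n-n_{\max}}\Big\rfloor+n_{\max}+1 . \]
\end{theorem}

More is known for particular algebras: see \cite{SW} for \'etale algebras, \cite[Theorem 1.5]{FRW} and \cite{GW} for Azumaya algebras, and \cite{CF} for algebras with unitary involution. Torsion line bundles that need nearly as many generators as Forster's bound allows are constructed over every field in \cite{FFR}. These results leave the following question open.

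\begin{question}\label{q.main}
Is $g_A(d)$ within bounded distance of a linear function of $d$? If so, what is the slope?
\end{question}

We answer it for every $A$. Let $p$ be a prime. Say that a diagonalizable group $H$ is of \emph{$p$-type} if the torsion subgroup of its character group $\hat H$ is a $p$-group. For $\chi\in\hat H$, define
\begin{equation}\label{e.v}
v(\chi)=\begin{cases}\infty&\text{if }\chi=0,\\ 1&\text{if }\chi\notin p\hat H,\\ \sum_{p\psi=\chi}v(\psi)&\text{otherwise.}\end{cases}
\end{equation}
The recursion terminates because $\bigcap_i p^i\hat H=0$. For a representation $W$ of $H$, let $v(W)$ be the sum of $v(\chi)$ over the weights of $W$, counted with multiplicity. Set
\[ \kappa(A)=\min_{p,\,H,\,S}\ v(\bar A/S), \]
where $H\subset\Aut(\bar A)$ is a diagonalizable subgroup of $p$-type and $S$ is an $H$-stable proper subalgebra of $\bar A$. If $\Aut(A)$ is not unipotent, then $\Aut(\bar A)$ contains some $H\cong\mu_p$, and taking $S=\bar A^H$ gives the second of the inequalities
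\[ n-n_{\max}\le\kappa(A)\le n . \]

Our first main result is an upper bound.

\begin{theorem}\label{thm.upper}
Suppose that $\Aut(A)$ is not unipotent. There is a constant $C$, depending only on $A$, such that
\[ \gen_R(B)\le \frac{d}{\kappa(A)}+C \]
for every finite type $k$-ring $R$ of Krull dimension $d$ and every $R$-form $B$ of $A$.
\end{theorem}

The second is a lower bound with the same slope.

\begin{theorem}\label{thm.lower}
Suppose that $\Aut(A)$ is not unipotent. For every $d\ge0$ there are a finite type $k$-ring $R$ of Krull dimension $d$ and an $R$-form $B$ of $A$ such that
\[ \gen_R(B)\ge \frac{d-n}{\kappa(A)} . \]
\end{theorem}

Thus $g_A(d)=d/\kappa(A)+O(1)$. The comparison with Theorem~\ref{thm.frw} is as follows.

\begin{cor}\label{cor.main}
(a) The upper bound of Theorem~\ref{thm.frw} is optimal up to an additive constant if and only if there are an elementary abelian $p$-subgroup $H\subset\Aut(\bar A)$ and an $H$-stable subalgebra $S$ of dimension $n_{\max}$ with $(\bar A/S)^H=0$. Otherwise its slope is too large.

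(b) For every prime power $p^a$ there is an algebra $A$ with $n-n_{\max}=1$ and $g_A(d)=d/p^a+O(1)$.
\end{cor}

As in \cite{FRW}, generating $B$ by $r$ elements means finding an equivariant map from a torsor to the variety $U_r$ of generating $r$-tuples of $A$. The obstructions are governed by powers of the Euler classes of the quotients $\bar A/S$. The recursion \eqref{e.v} reflects the factorization of the $p$-series of a formal group over its $p$-torsion points, and the lower bound comes from this factorization in algebraic cobordism. For the upper bound we show that, up to a bounded error, there are no further obstructions: first in motivic stable homotopy theory, then unstably, and finally among polynomial maps. The topological prototype of Corollary~\ref{cor.main}(b) is the computation of the level of real projective spaces by S.~Stolz \cite{Stolz}, extended to lens spaces by D.~Meyer \cite{Meyer}.

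The paper is organized as follows. Section~\ref{s.notation} fixes notation. Sections~\ref{s.sections}--\ref{s.upper} concern the upper bound. In Section~\ref{s.sections} we turn motivic sections into generators. Section~\ref{s.chains} sets up the device that keeps all errors bounded, Section~\ref{s.stable} solves the stable problem, and Section~\ref{s.upper} proves Theorem~\ref{thm.upper}. Theorem~\ref{thm.lower} is proved in Section~\ref{s.lower}, which can be read independently, and Corollary~\ref{cor.main} in Section~\ref{s.cor}. Appendix~\ref{s.app} contains a result in equivariant stable homotopy theory needed in Section~\ref{s.stable}.

\begin{remark}
We obtain no explicit value for the constant $C$ of Theorem~\ref{thm.upper}, since the proof uses the nilpotence theorem. We also do not know whether the theorem has an analogue in positive characteristic. The rings constructed for Theorem~\ref{thm.lower} are in general singular.
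\end{remark}

\section{Notational conventions}\label{s.notation}

From now on $\Aut(A)$ is not unipotent.
\begin{itemize}
\item $\kappa=\kappa(A)$, $\Gamma=\mathrm{GL}(A)$, and $\Theta\subset\Gamma$ is a split maximal torus.
\item $V_r$ is the affine space of $r$-tuples in $A$, and $U_r\subset V_r$ is the open set of generating tuples. Since $\bar A$ has a proper subalgebra, $U_0=\emptyset$.
\item ${}^TY$ is the twist of $Y$ by a torsor $T$. All our varieties with a group action embed equivariantly in a projective space, so their twists are varieties. Generating $r$-tuples of ${}^T\!A$ are sections of ${}^TU_r$ \cite[Proposition 4.1]{FRW}.
\item $\mathrm H(X)$, $\mathrm H_\bullet(X)$ and $\SH(X)$ are the unstable, pointed and stable motivic homotopy categories over $X$. Mapping spaces are denoted by $\Map$ and mapping spectra by $\map$. The motivic sphere spectrum is $\one$ and the topological one is $\mathbb S$.
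\item $Y^\alpha$ is the Thom spectrum of a virtual bundle $\alpha$ on $Y$. The Euler class $e(W)$ of a bundle $W$ is the zero section $S^0\to\Th(W)$.
\item An object is a \emph{finite extension} of given objects if it has a finite filtration with these as graded pieces.
\item For a linear algebraic group $G$, let $\Sm_G$ be the category of $G$-torsors $T\to X$ over smooth $k$-varieties. A \emph{motivic $G$-space} is an $\A^1$-invariant Nisnevich sheaf of spaces on $\Sm_G$.
\end{itemize}

A smooth $G$-variety $P$ determines a motivic $G$-space, whose value at $T$ is the space of sections of ${}^TP$ in $\mathrm H(X)$.

\begin{itemize}
\item For an open subset $U$ of a representation $V$, put $\wt U=V/U$. This is the unreduced suspension of $U$, and it comes with a map $S^0\to\wt U$.
\end{itemize}

The join $U*U'$ of two such sets is $(U\times V')\cup(V\times U')$, so $\wt{U*U'}=\wt U\wedge\wt U'$. If $U'$ is pointed, then $U'\to U*U'$ is equivalent to the smash product of $S^0\to\wt U$ with $U'$. Concatenation of tuples gives maps $U_j*U_l\to U_{j+l}$ and $\wt U_j\wedge\wt U_l\to\wt U_{j+l}$.

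\section{Generators and motivic sections}\label{s.sections}

\begin{prop}\label{prop.sections}
Suppose that $r$ is large in terms of $A$. Let $X=\Spec R$ be smooth over $k$ and let $B={}^T\!A$ be an $R$-form of $A$. If ${}^TU_r\to X$ has a section in $\mathrm H(X)$, then $\gen_R(B)\le r$.
\end{prop}

The proof adapts the methods of Horrocks, Quillen, Suslin and Lindel for unimodular rows; see \cite{Lam}. For an $R$-ring $S$, let $\cU(S)$ be the set of generating $r$-tuples of $B\otimes_RS$. Let $\nu\ge1$ bound the arities of the operations. In the free $S$-algebra on $x_1,\dots,x_r$, write $e_i(P)$ for the automorphism $x_i\mapsto x_i+P$, where $P$ does not involve $x_i$. Call $e_i(cw)$ \emph{basic} if $c\in S$ and $w$ is a variable or a single operation applied to variables. The basic automorphisms generate a group $\El(S)$, which acts on $\cU(S)$. We write $u\sim u'$ for tuples in the same orbit.

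\begin{lemma}\label{lem.el}
Let $S$ be an $R$-ring and $f\in S$.
\begin{enumerate}
\item[(a)] If a monomial $w$ involves at most $r-\nu-1$ variables, not including $x_i$, then $e_i(cw)\in\El(S)$ for all $c\in S$.
\item[(b)] If $\gamma(z)\in\El(S_f[z])$ and $\gamma(0)=1$, then $\gamma(f^Nz)$ comes from $\El(S[z])$ for large $N$.
\item[(c)] If $S\to S'$ is \'etale and $S/f\cong S'/f$, then $\El(S'_f)=\El(S')\El(S_f)$.
\item[(d)] Let $S$ be a domain and $u\in\cU(S[t])$. If $u\sim u(0)$ over $S_{\mathfrak m}[t]$ for every maximal ideal $\mathfrak m$, then $u\sim u(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $w=m(w_1,\dots,w_l)$ with $m$ an operation, and choose distinct variables $x_{j_1},\dots,x_{j_l}$ other than $x_i$ that do not occur in $w$. Taking successive commutators of $e_i(c\,m(x_{j_1},\dots,x_{j_l}))$ with the $e_{j_s}(c_sw_s)$ yields $e_i(\pm cc_1\cdots c_lw)$. Now use induction on $w$.

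(b) Call an element of $\El(S[z])$ \emph{small} if it is a product of basic automorphisms with coefficients in $zS[z]$. The proof of (a) shows that, for $w$ as there and $M$ large, $e_i(z^Mcw)$ is small for all $c\in S[z]$.

Let $e_h(P)$ and $e_i(Q)$ be basic, and let $x_l$ be a variable involved in neither. Then $e_i(z^{2M}Q)$ is a commutator of $e_i(z^Mx_l)$ and $e_l(z^MQ)$. Conjugation by $e_h(P)$ sends these two elements to $e_i(z^Mx_l)e_h(z^MP')$ and $e_l(z^MQ')$, where $P'$ and $Q'$ involve at most $2\nu$ variables. So the conjugate of $e_i(z^{2M}Q)$ is small for $M$ large. By induction on the length of $\beta\in\El(S)$, replacing $z$ by a power at each step, $\beta e_i(z^MQ)\beta^{-1}$ is small for $M$ large.

Now $\gamma(z)$ is a product of $\El(S_f)$-conjugates of basic automorphisms with coefficients in $zS_f[z]$. Hence, for $M$ large, $\gamma(z'^Mz)$ is a product of basic automorphisms with coefficients in $z'S_f[z,z']$. Substitute a high power of $f$ for $z'$.

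(c) Let $\beta\in\El(S_f)$ and let $e_i(cw)\in\El(S'_f)$ be basic. By (b) there is $N$ such that $\beta e_i(f^Naw)\beta^{-1}$ comes from $\El(S')$ for all $a\in S'$. Writing $c=f^Na+b$ with $a\in S'$ and $b\in S_f$, we get $\beta e_i(cw)\in\El(S')\El(S_f)$. So this set is stable under right multiplication by generators.

(d) The elements $f$ with $u(t+fz)\sim u(t)$ over $S[t,z]$ form an ideal. If $u(t)=\gamma(t)u(0)$ over $S_f[t]$, then (b) applied to $\gamma(t+z)\gamma(t)^{-1}$ puts a power of $f$ in this ideal. So the ideal contains $1$.
\end{proof}

Call a tuple \emph{split} if $n$ of its entries form a basis. Any two split tuples are equivalent, by linear moves.

\begin{lemma}\label{lem.horrocks}
Let $S$ be a domain over which $B$ is a free module, and let $u\in\cU(S[y])$. If $F=\det(u_1,\dots,u_n)$ is monic in $y$, then $u\sim u(0)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.el}(d) we may assume that $S$ is local, so that $S[y]/F$ is semilocal. Add linear combinations of $u_{2n+1},\dots,u_r$ to $u_{n+1},\dots,u_{2n}$ so that, at each closed point of $\Spec S[y]/F$, the latter have the same span as $u_{n+1},\dots,u_r$. Then $u_1,\dots,u_{2n}$ generate the algebra. By Lemma~\ref{lem.el}(a) we can now change $u_{2n+1},\dots,u_{3n}$ into a basis. So $u$, and hence also $u(0)$, is equivalent to a split tuple.
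\end{proof}

\begin{lemma}\label{lem.transitive}
If $S$ is an $R$-ring smooth over $k$, then $u\sim u(0)$ for all $u\in\cU(S[t])$.
\end{lemma}

\begin{proof}
We may assume that $S=R$ is a domain. By Lemma~\ref{lem.el}(d), it is enough to show that $u$ is equivalent to a split tuple over $O[t]$, where $O$ is the local ring of a closed point $x\in X$. Shrink $X$ so that $B$ is free. We may replace $X$ by $X\times\Gamma\times\A^2$, since the conclusion can be restricted to a section. Regarding $X\times\Gamma$ as the variety of bases of $B$, we obtain a smooth map $\phi\colon X\to Y=\Gamma/\Aut(A)$ such that $B$ is pulled back from $Y$.

Put $h=n+\dim Y+2$ and $e=\dim X-\dim Y-1$. After a general change of $u$ by $\mathrm{SL}_r(k)\subset\El(k)$, the first $h$ entries have the same span as all the entries outside a subset of $X\times\A^1$ of codimension at least $h-n+1$. So they generate the algebra outside $W\times\A^1$, where $W\subset X$ is closed, $x\in W$ and $\dim W<e$. A general linear projection $q\colon X\to\A^e$ is finite on $W$, separates a geometric point over $x$ from all other geometric points of $W$, and makes $(\phi,q)$ smooth of relative dimension $1$ at $x$.

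Consider $X'=X\times_{Y\times\A^e}\Spec O$, with its projection $\pi\colon X'\to X$ and diagonal section $\Delta$. The algebra $\pi^*B$ is pulled back from $O$. The scheme $\pi^{-1}(W)\cup\Delta$ is finite over $O$ and has the single closed point $\Delta(x)$. So it equals $\Spec O'/\mathfrak w$, where $O'$ is the local ring of $X'$ at $\Delta(x)$. Let $y\in O'$ be an equation of $\Delta$. Then $O[y]\to O'$ is essentially \'etale, and $O[y]\to O'/\mathfrak w$ is surjective by Nakayama's lemma. If $\mathfrak a$ is the kernel, it follows that $O[y]/\mathfrak a^N\cong O'/\mathfrak w^N$ for all $N$. The ideal $\mathfrak a$ contains a monic polynomial $g$, is contained in $(y)$, and is comaximal with $y-1$.

Choose $N$ so that $\mathfrak w^N$ kills the quotient module of $B\otimes O'[t]$ by the subalgebra generated by $\pi^*u_1,\dots,\pi^*u_h$. Choose a tuple $u'$ over $O[t,y]$ congruent to $\pi^*u$ modulo $\mathfrak a^{N+1}$. Adding a high power of $g$ times a basis, we make $\det(u'_1,\dots,u'_n)$ monic in $y$. Let $\mathcal N$ be the quotient module of $B\otimes O[t,y]$ by the subalgebra generated by $u'_1,\dots,u'_h$. Then $\mathfrak a^N\mathcal N=\mathfrak a^{N+1}\mathcal N$, so $(1-c)\mathfrak a^N\mathcal N=0$ for some $c\in\mathfrak a[t]$. By the Chinese remainder theorem, we can make $u'_{h+1},\dots,u'_{h+n}$ a basis modulo $(1-c)(y-1)$ without changing them modulo $\mathfrak a^{N+1}$.

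Now $u'$ generates at the primes containing $\mathfrak a$, at those containing $1-c$, and at all others. Lemma~\ref{lem.horrocks} over $O[t]$ gives $u=u'|_{y=0}\sim u'|_{y=1}$, and the last tuple is split.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.sections}]
By \cite[Theorem 3.3.4]{AHW1} and \cite[Proposition 2.1.3]{AHW2}, the simplicial set $\cU(R[\Delta^\bullet])$ computes the space of motivic sections, provided that $S\mapsto\cU(S[\Delta^\bullet])$ sends every square $S,S',S_f,S'_f$ as in Lemma~\ref{lem.el}(c), with $S$ smooth over $R$, to a homotopy cartesian square. We check this condition.

Denote the four simplicial sets by $\cU_0,\cU_1,\cU_2,\cU_{12}$. They form a cartesian square. Let $\Pi(S)$ be the kernel of evaluation at $s=0$ on $\El(S[\Delta^\bullet][s])$. This is a contractible simplicial group, and evaluation at $s=1$ maps it onto $\El(S[\Delta^\bullet])$. We index these groups in the same way. By Lemma~\ref{lem.transitive}, each connected component of $\cU_{12}$ is a single $\Pi_{12}$-orbit. The equivariant map $\Pi_{12}\times\cU_2\to\cU_{12}$ is therefore a fibre bundle, and the homotopy pullback is
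\[ \{(u_1,u_2,\gamma)\in\cU_1\times\cU_2\times\Pi_{12}\mid u_1=\gamma u_2\}. \]
The map $\Pi_1\times\Pi_2\to\Pi_{12}$ given by $(\gamma_1,\gamma_2)\mapsto\gamma_1^{-1}\gamma_2$ is a surjective orbit map by Lemma~\ref{lem.el}(c), hence a trivial fibration. Pulling back along it gives $\{\gamma_1u_1=\gamma_2u_2\}\cong\cU_0\times\Pi_1\times\Pi_2$, which is equivalent to $\cU_0$.
\end{proof}

\section{Skeleta and chains}\label{s.chains}

We want to say that a sequence of classes $x_j$ vanishes below dimension $\kappa j-C$, in a form that passes to extensions without changing $\kappa$. The notions below are in the spirit of the generic vanishing lines of \cite{HPS}.

If a tuple spans $A$ and its linear span jumps at the positions $i_1<\dots<i_n$, call $\sum(i_l-l)$ its \emph{weight}. Let $E_c\subset V_{n+c-1}$ be the open set of spanning tuples of weight less than $c$, and let $E_c=\emptyset$ for $c\le0$. Then $E_c\subset U_{n+c-1}$, its complement has codimension at least $c$, and $E_c/\Gamma$ is the union of the Schubert cells of codimension less than $c$ in a Grassmannian. The complement of $E_c\times V_1$ in $E_{c+1}$ is a disjoint union of cells of codimension $c$. Each is a linear subspace of a standard chart, and the rest of that chart lies in $E_c\times V_1$. Hence:
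\begin{equation}\label{e.cells}
\text{$E_{c+1}$ is obtained from $E_c$ by finitely many pushouts along $\Gamma\times(\A^c-0)\to\Gamma$,}
\end{equation}
as a motivic $G$-space, for every $G\subset\Gamma$.

A \emph{coefficient system} $\cF$ is either an $\A^1$-invariant Nisnevich sheaf of spectra on $\Sm_\Gamma$, or the double loop space of a pointed motivic $\Gamma$-space. Put
\[ \cF[a,b]=\fib(\cF(E_b)\to\cF(E_a)),\qquad \cF\langle c\rangle=\fib\big(\cF(\Gamma)\to\cF(\Gamma\times(\A^c-0))\big), \]
with $\cF[a,b]=*$ for $a>b$. By \eqref{e.cells}, $\cF[a,b]$ is a finite extension of copies of $\cF\langle c\rangle$ with $a\le c<b$. Since $\Gamma$-torsors are locally trivial, Morel's theorems \cite{Morel} apply: the connective covers $\tau_{\ge m}\cF$ are again $\A^1$-invariant, and $\pi_i\cF\langle c\rangle$ is the value at $k$ of the $c$-fold contraction of the sheaf $\pi_{i+c}\cF$.

\begin{lemma}\label{lem.product}
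A pairing $\cF\wedge\cA\to\cG$ of coefficient systems induces natural products
\[ \pi_i\cF[a,b]\times\pi_0\cA[a',b]\to\pi_i\cG[a+a'-1,b], \]
where $i\ge1$ in the case of spaces. They are additive in the first variable, commute with lowering $a$ and $a'$, and agree with the ordinary product when $a'\le0$.
\end{lemma}

\begin{proof}
Let $\cF'=\tau_{\ge a+i}\cF$. The description of $\pi_*\cF\langle c\rangle$ shows that $\pi_i\cF'[a,b]\to\pi_i\cF[a,b]$ and $\pi_i\cF'[a-1,b]\to\pi_i\cF'(E_b)$ are bijective. So we have a natural factorization
\[ \pi_i\cF[a,b]\to\pi_i(\tau_{\ge a+i}\cF)(E_b)\to\pi_i\cF[a-1,b] \]
of the map that lowers $a$. Apply the first arrow to $\cF$ and to $\cA$, then the pairing $\tau_{\ge a+i}\cF\wedge\tau_{\ge a'}\cA\to\tau_{\ge a+a'+i}\cG$, then the second arrow for $\cG$.
\end{proof}

Fix $b$. Let $\cF_\bullet=(\cF_0\to\cF_1\to\cdots)$ be a sequence of coefficient systems, with transition maps denoted by $e$. For $C\in\Z$ put
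\[ P_C=\prod_{j\ge0}\cF_j[\kappa j-C,b]. \]
There are two maps $\iota,\sigma\colon P_C\to P_{C+\kappa}$: the obvious one, and $\sigma(x_0,x_1,\dots)=(0,ex_0,ex_1,\dots)$. Let $L_C$ be their homotopy equalizer, and write $\theta=\iota-\sigma$ on homotopy groups. Thus $\pi_iL_C$ is an extension of the kernel of $\theta$ on $\pi_i$ by the cokernel of $\theta$ on $\pi_{i+1}$.
\begin{itemize}
\item $\cF_\bullet$ is \emph{$c$-null in degree $i$} if $\pi_iL_C\to\pi_iL_{C+c}$ is zero for all $C$. It is \emph{null} if this holds for all $b$, with $c$ independent of $b$.
\item A \emph{chain} with constant $C\ge0$ starting at $x\in\pi_i\cF_0(E_b)$ is an element $(x_j)\in\pi_iP_C$ with $\theta(x_j)=(x,0,0,\dots)$.
\end{itemize}
If $x$ starts such a chain, then $e^jx$ lifts to $\cF_j[\kappa j-C,b]$; in particular, $e^jx=0$ once $\kappa j-C\ge b$. In a fibre sequence of sequences, if the outer terms are $c$-null and $c'$-null in degree $i$, then the middle term is $(c+c')$-null in degree $i$.

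A \emph{pairing of sequences} consists of pairings $\cF_j\wedge\cA_l\to\cG_{j+l}$ with $(ex)a=e(xa)=x(ea)$ up to homotopy. We say that $\cA_\bullet$ \emph{acts} on $\cF_\bullet$ if $\cG_\bullet=\cF_\bullet$ and an element $1\in\pi_0\cA_0(E_b)$ acts as the identity. In our examples the pairings concatenate coordinates and $e$ appends a zero. The three expressions then differ by moving that zero. This can be done by a matrix in $\mathrm{SL}_{j+l+1}(\Z)$, which is $\A^1$-homotopic to the identity.

\begin{lemma}\label{lem.chain}
In the case of spaces, assume $i\ge1$.
\begin{enumerate}
\item[(a)] If $\cF_\bullet$ is $c$-null in degree $i$, then every $x\in\pi_{i+1}\cF_0(E_b)$ starts a chain with constant $c$.
\item[(b)] Given a pairing, suppose that $a_0\in\pi_0\cA_0(E_b)$ starts a chain with constant $C_0$. Then multiplication by $a_0$, followed by raising $C$ by $C_0+\kappa+1$, kills the kernel and the cokernel of $\theta$ on $\pi_i$.
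\item[(c)] If $\cA_\bullet$ acts on $\cF_\bullet$ and $1$ starts a chain with constant $C_0$, then $\cF_\bullet$ is $2(C_0+\kappa+1)$-null in degree $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The boundary of $(x,0,\dots)\in\pi_{i+1}P_\kappa$ lies in $\pi_iL_0$ and dies in $\pi_iL_c$.

(b) Let $(a_l)$ be the chain. Using Lemma~\ref{lem.product}, define $\alpha\colon\pi_iP_C(\cF)\to\pi_iP_{C+C_0+1}(\cG)$ by $\alpha(x)_j=\sum_{l\le j}x_{j-l}a_l$. Since $\iota a_{l+1}=ea_l$, the sums defining $\theta\alpha(x)_j$ and $\alpha\theta(x)_j$ both telescope to $x_ja_0$.

(c) Apply (b) twice.
\end{proof}

\section{Vanishing of stable Euler classes}\label{s.stable}

In this section $k\subset\CC$ is a finitely generated extension of $\Q(\sqrt{-1})$, or the algebraic closure of one. Its cohomological dimension $\delta$ is finite. Let $\Real$ be complex realization on $\SH(k)$, with right adjoint $\Real_*$. The ring spectrum $\sS=\Real_*\mathbb S$ represents the stable cohomotopy of complex points.

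Let $Y$ be a smooth $\Gamma$-variety with an equivariant vector bundle $Q$. Call $(Y,Q)$ \emph{admissible} if $v(Q_y|_H)\ge\kappa$ for every $y\in Y(\bar k)$, every prime $p$ and every diagonalizable subgroup $H$ of $p$-type fixing $y$. For $\sE\in\SH(k)$ and a virtual equivariant bundle $\alpha$, define coefficient systems
\[ \cF_j(Y,\alpha;\sE)\colon\ T\mapsto\map\big(({}^TY)^{\alpha-jQ},\sE\big), \]
with transition maps $e(Q)$. We omit $\alpha$ when it is zero. If $\sE$ is a ring spectrum, call $(Y,Q)$ \emph{good for $\sE$} if $1$ starts a chain in $\cF_\bullet(Y;\sE)$ for every $b$, with a constant independent of $b$. By Lemma~\ref{lem.chain}, this holds as soon as $\cF_\bullet(Y;\sE)$ is null in degree $-1$. Conversely, it implies that $\cF_\bullet(Y,\alpha;\sE')$ is null in all degrees, for all $\alpha$ and all $\sE$-modules $\sE'$. Goodness is preserved by pullback along equivariant maps.

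\begin{theorem}\label{thm.stable}
Every admissible pair is good for $\one$.
\end{theorem}

The case $\operatorname{rank}Q\ge\kappa$ is immediate. By Morel's connectivity theorem, $\pi_i\cF_j(Y;\one)\langle c\rangle=0$ for $i+c<\kappa j-\dim Y$. So the classes $e(Q)^j$ lift uniquely to $\cF_j[\kappa j-\dim Y-2,b]$, and the lifts form a chain. In general we first treat $\MGL$ and $\sS$.

\subsection*{Diagonalizable groups}

\begin{lemma}\label{lem.divisible}
Let $\sE$ be $\MGL$ or $\sS$, let $H$ be of $p$-type, and let $W$ be a representation with $W^H=0$. There are representations $W'$ and $\epsilon$ with $\dim W'=v(W)$ and $\epsilon^H=0$, and classes $y_j$ of degree $jW+\epsilon-jW'$ in the $\sE_{(p)}$-cohomology of $BH$, such that
\[ y_0=e(\epsilon),\qquad y_{j+1}\,e(W')=e(W)\,y_j . \]
\end{lemma}

\begin{proof}
Write $W'\prec W$ if such $\epsilon$ and $y_j$ exist. Multiplying the sequences $(y_j)$ termwise shows that this relation is transitive and compatible with direct sums. By \eqref{e.v}, it suffices to show that $\bigoplus_{\lambda\in\hat H[p]}(\psi+\lambda)\prec p\psi$ whenever $p\psi\ne0$. For $\sS$, pull back Proposition~\ref{prop.app} along the homomorphism given by $\psi$ and a basis of $\hat H[p]$.

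For $\MGL$, let $F$ be the universal formal group law over the Lazard ring $\mathbb L$. Work over $\mathbb L[[z_1,\dots,z_m]]/([p](z_i))$, where the $z_i$ stand for the Euler classes of a basis of $\hat H[p]$, and let $\xi_\lambda$ be the Euler class of $\lambda$. Divide $[p](x)$ by $\prod_\lambda(x-\xi_\lambda)$. The remainder has degree less than $p^m$ and vanishes at every $\xi_\lambda$, so it is killed by the Vandermonde determinant. Up to a unit, this determinant is a product $e(\epsilon)$ of Euler classes of nontrivial characters. Also $x-\xi_{-\lambda}$ is a unit times $x+_F\xi_\lambda$. Therefore
\[ e(\epsilon)\,[p](x)=e(\epsilon)\,u(x)\prod_\lambda(x+_F\xi_\lambda) \]
for some power series $u$. Take $y_j=e(\epsilon)u(e(\psi))^j$.
\end{proof}

In the next lemma, a $\Theta$-variety $Y$ stands for the induced variety $\Gamma\times^\Theta Y$.

\begin{lemma}\label{lem.torus}
Let $\sE$ be $\MGL$ or $\sS$. Every admissible pair $(Y,Q)$ in which $Y$ is a $\Theta$-variety is good for $\sE$.
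\end{lemma}

\begin{proof}
By the generic slice theorem for tori \cite[Proposition 4.10]{Thomason}, $Y$ has a finite stratification by smooth invariant subvarieties $Y_i\cong\Theta/H_i\times Y'_i$. Refining it, we may assume that $Q|_{Y_i}$ is pulled back from $\Theta/H_i$. By purity, $\cF_\bullet(Y;\sE)$ is a finite extension of the sequences $\cF_\bullet(Y_i,N_i;\sE)$, where $N_i$ is the normal bundle. So it suffices to treat $Y=\Theta/H$, where $Q$ is given by a representation $W$ of $H$. By noetherian induction, we may assume the lemma for varieties whose stabilizers are proper subgroups of $H$.

If $W^H\ne0$, then $e(W)=0$ and there is nothing to prove. So let $W^H=0$. If $H$ is a torus, then $\dim W=v(W)\ge\kappa$, a case already settled. We may thus assume that $\hat H$ has an element $\lambda$ of prime order $p$.

\smallskip
\textbf{Claim.} Let $\sE'$ be a localization of $\sE$ and let $\epsilon^H=0$. If $e(\epsilon)$ starts chains in $\cF_\bullet(Y,-\epsilon;\sE')$, with a constant independent of $b$, then $(Y,Q)$ is good for $\sE'$.

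\smallskip
For $\chi\neq0$, the cofibre of $e(\chi)\colon\cF_\bullet(Y,\alpha+\chi;\sE')\to\cF_\bullet(Y,\alpha;\sE')$ is $\cF_\bullet(Y_\chi,\alpha;\sE')$, where $Y_\chi$ is the complement of the zero section in the line bundle $\chi$. Its stabilizers equal $\ker\chi$, so this cofibre is null. Hence, after raising $C$ by a constant, every element of $\pi_{-1}L_C$ for $\cF_\bullet(Y;\sE')$ is a multiple of $e(\epsilon)^2$. Two applications of Lemma~\ref{lem.chain}(b) show that it dies after a further constant increase of $C$. This proves the claim.

The class $e(\lambda)$ vanishes after inverting $p$. For $\MGL$ this follows from $[p](e(\lambda))=0$, and for $\sS$ from the fact that $B\mu_p$ is $\Z[1/p]$-acyclic. By the claim, the pair is good for $\sE[1/p]$. If $\hat H$ has an element of prime order $\ell\ne p$, then the pair is likewise good for $\sE[1/\ell]$, hence for $\sE_{(p)}$. Otherwise $H$ is of $p$-type, and we apply Lemma~\ref{lem.divisible}. Since $\dim W'\ge\kappa$, there is a chain $(x_j)$ for $W'$ starting at $1$. Then $(y_jx_j)$ is a chain for $W$ starting at $e(\epsilon)$, so again the pair is good for $\sE_{(p)}$. Finally, $\sE$ is the fibre of a map from $\sE[1/p]$ to the $\sE_{(p)}$-module $\sE/p^\infty$.
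\end{proof}

\subsection*{Descent from the maximal torus}

Let $\overline{\MU}=\fib(\mathbb S\to\MU)$. We use the following quantitative form of the nilpotence theorem, due to Hopkins and Smith; see \cite[Section 3]{Mathew}:
\begin{equation}\label{e.nilp}
\text{the least $N$ for which $\overline{\MU}^{\wedge N}\to\tau_{\le m}\mathbb S$ is null is $o(m)$.}
\end{equation}

\begin{lemma}\label{lem.flag}
Every admissible pair is good for $\MGL$ and for $\sS$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.torus}, this holds for $\Gamma/\Theta\times Y$. For $\MGL$, the projective bundle formula makes $\cF_\bullet(Y;\MGL)$ a retract of $\cF_\bullet(\Gamma/\Theta\times Y;\MGL)$, and we are done.

For $\sS$ the problem is topological. Given a local system of spectra $K$ on $B\Gamma(\CC)$, let $\cF_\bullet(K)$ be the sequence $\cF_\bullet(Y;\sS)$ with coefficients in $K$. Let $\phi\colon\mathbb S\to J$ be the cofibre of $(\Gamma/\Theta)_+\to\mathbb S$, and let $I\to\mathbb S$ be its dual. The sequence of $\Gamma/\Theta\times Y$ acts on $\cF_\bullet(\mathbb S/I\wedge K)$. So the latter is $c$-null with $c$ independent of $K$ and $b$. Consequently $\cF_\bullet(\mathbb S/I^{\wedge N})$ is $cN$-null.

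By the projective bundle formula, $\MU\wedge\phi$ is null over $B\Gamma(\CC)$. Hence $\phi^{\wedge N}$ lifts to $\overline{\MU}^{\wedge N}\wedge J^{\wedge N}$. Put $M=cN+1$. For $N$ large, \eqref{e.nilp} shows that $\phi^{\wedge N}$ lifts to $\tau_{>2M}\mathbb S\wedge J^{\wedge N}$. By \eqref{e.cells}, $(E_M/\Gamma)(\CC)$ is the $(2M-2)$-skeleton of an even cell structure on $B\Gamma(\CC)$, so $\phi^{\wedge N}$ vanishes on it. Using a cellular approximation to the diagonal, we can therefore lift $\cF_j(I^{\wedge N})[a,b]\to\cF_j(\mathbb S)[a,b]$ to $\cF_j(\mathbb S)[a+M,b]$, compatibly in $a$ and $j$.

Now consider $L_C$ for $\cF_\bullet(\mathbb S)$. The image in $\pi_{-1}L_{C+cN}$ of an element of $\pi_{-1}L_C$ comes from $I^{\wedge N}$, and hence from $\pi_{-1}L_{C-1}$. Repeating this, it comes from $\pi_{-1}L_{C'}$ for every $C'<C$. But $L_{C'}=0$ for $C'\le-b-\kappa$. So $\cF_\bullet(\mathbb S)$ is $cN$-null.
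\end{proof}

\subsection*{The motivic sphere}

Let $\sI=\fib(\one\to\MGL)$, and let $\bar\one\in\SH(k)$ be the direct image of the sphere spectrum over $\bar k$. For compact $Z\in\SH(k)$, put
\begin{align*}
\Psi_1(Z,\sE)&=\fib\big(\map(Z,\sE)\to\map(\Real Z,\Real\sE)\big)\wedge\mathbb S\Q/\Z &&\text{(only when $k=\bar k$)},\\
\Psi_2(Z,\sE)&=\fib\big(\map(Z,\sE)\to\Tot\map(Z,\sE\wedge\bar\one^{\wedge\bullet+1})\big).
\end{align*}
The spectral sequence of this totalization starts with Galois cohomology, so it vanishes in filtrations greater than $\delta+1$. Both functors are therefore exact and commute with filtered colimits in $\sE$.

\begin{lemma}\label{lem.compare}
Given $D$, there is $N$ such that $\pi_i\Psi(S^{2w,w}\wedge Y'_+,\sI^{\wedge N})=0$ for $\Psi=\Psi_1,\Psi_2$, all $i\ge-1$, all $w\in\Z$ and all smooth $Y'$ of dimension at most $D$.
\end{lemma}

\begin{proof}
We follow Levine's comparison argument \cite{Levine2}. Let $Z$ range over the objects $S^{2w,w}\wedge Y'_+$. By the norm residue theorem \cite{Voevodsky}, the map
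\[ H^{2w-i}(Y',\Z/\ell(w))\to H^{2w-i}_{\text{\'et}}(Y',\mu_\ell^{\otimes w}) \]
is bijective for $i\ge0$ if $w\le i$ or $w\ge D+\delta$. So it is bijective for all $w$ once $i\ge D+\delta$. \'Etale cohomology agrees with singular cohomology over $\bar k$. Both \'etale cohomology and rational motivic cohomology satisfy Galois descent. Hence there is $i_0$, depending only on $D+\delta$, such that $\pi_i\Psi(Z,H\Lambda)=0$ for $i\ge i_0$ and every finitely generated abelian group $\Lambda$.

We need three facts about the slice tower $f_q\one$.
\begin{itemize}
\item The slice $s_q\one$ is a finite sum of spectra $\Sigma^{2q-s,q}H\Lambda$ with $s\ge0$ and $\Lambda$ finitely generated \cite[Section 8]{Levine2}, \cite{RSO}.
\item The spectrum $\Real f_q\one$ is $(q-1)$-connected \cite[Section 5]{Levine2}.
\item Over a field of finite cohomological dimension, the tower of groups $\pi_i\map(Z,f_q\one)$ is pro-zero \cite{Levine1}.
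\end{itemize}
By the first, $\pi_i\Psi(Z,f_q\one)\to\pi_i\Psi(Z,\one)$ is surjective for $i\ge i_0$ and all $q$. By the other two, its source is pro-zero. So $\pi_i\Psi(Z,\one)=0$ for $i\ge i_0$. Finally, $\Sigma^N\sI^{\wedge N}=(\MGL/\one)^{\wedge N}$ is a filtered colimit of finite extensions of spheres $S^{2q,q}$. Any $N>i_0$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.stable}]
Let $\mathcal N$ be the class of $\sE$ for which $\cF_\bullet(Y;\sE)$ is null in degree $-1$. It is closed under extensions and retracts, and it contains all modules over $\MGL$ or $\sS$. In particular it contains $\one/\sI^{\wedge N}$, so we need only show that $\sI^{\wedge N}\in\mathcal N$.

By \eqref{e.cells} and purity, $L_C=\map(Z,\sE)$, where $Z$ is a finite extension of objects $\Sigma^iS^{2w,w}\wedge Y'_+$ with $i\in\{0,1\}$ and $\dim Y'\le\dim Y$. Choose $N$ as in Lemma~\ref{lem.compare}. Then $\pi_i\Psi(Z,\sI^{\wedge N})=0$ for $i\ge-1$, whatever $b$ and $C$ are.

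Suppose first that $k=\bar k$. Let $\Phi$ be the fibre of the map from $\sI^{\wedge N}$ to the $\sS$-module $\Real_*\Real\,\sI^{\wedge N}$. The vanishing of $\Psi_1$ gives $\Sigma^{-1}\Phi\wedge\mathbb S\Q/\Z\in\mathcal N$. As $-1$ is a square, $\one_\Q=H\Q$ by a theorem of Morel (see \cite[Section 16.2]{CD}), so $\Phi_\Q$ is an $\MGL$-module. Thus $\Phi$ and $\sI^{\wedge N}$ lie in $\mathcal N$.

For general $k$, the case just treated says that $(Y,Q)$ is good for $\bar\one$. So $\mathcal N$ contains $\sI^{\wedge N}\wedge\Tot_{\delta+1}\bar\one^{\wedge\bullet+1}$, which is a finite extension of $\bar\one$-modules. By the vanishing of $\Psi_2$, the group $\pi_{-1}L_C$ for $\sI^{\wedge N}$ injects into the corresponding group for this spectrum. Hence $\sI^{\wedge N}\in\mathcal N$.
\end{proof}

\section{Proof of Theorem~\ref{thm.upper}}\label{s.upper}

Until the last subsection, $k$ is as in Section~\ref{s.stable} and $G$ is a closed subgroup of $\Aut(A)$.

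\subsection*{The stable obstruction}

For a pointed motivic $G$-space $K$, let $\cS(K)$ be the coefficient system $T\mapsto\map_{\SH(T/G)}(\one,\Sigma^\infty\,{}^TK)$. Here the $\Gamma$-torsor $T$ is regarded as a $G$-torsor over $T/G$.

The proper subalgebras of $A$ form closed subvarieties of Grassmannians. Partition these into finitely many smooth $G$-stable strata $M$. Order the strata by the dimension of the subalgebra, and within each dimension so that initial unions are closed. Let $Q$ be the bundle on $M$ with fibre $A/S$ at $S$. By the definition of $\kappa$, the pair $(\Gamma\times^GM,Q)$ is admissible.

Let $Z_j^M\subset V_j$ be the variety of tuples that generate a subalgebra belonging to $M$. It is open in the bundle over $M$ with fibre $S^j$, so it is smooth. Its normal bundle $N_j^M$ is the cokernel of the map from the tangent bundle of $M$ to $Q^j$ which evaluates a derivation $S\to A/S$ on the tuple. The $Z_j^M$ stratify $V_j-U_j$. By purity,
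\begin{equation}\label{e.strata}
\text{$\wt U_j$ is a finite extension of the spaces $\Th(N_j^M)$, one for each $M$.}
\end{equation}
This filtration is compatible with appending zeros, and the restriction of $N^M_{j+l}$ to $Z_j^M$ is $N_j^M\oplus Q^l$.

\begin{lemma}\label{lem.assembly}
The class $1$ starts a chain in $\cS(\wt U_\bullet)$, with a constant independent of $b$.
\end{lemma}

\begin{proof}
The maps $\Th(N_j^M\oplus Q^l)\to\Th(N^M_{j+l})$ make $\cF_\bullet(\Gamma\times^GM;\one)$ act on $\cS(\Th(N_\bullet^M))$. By Theorem~\ref{thm.stable} and Lemma~\ref{lem.chain}(c), the latter sequence is null. By \eqref{e.strata}, so is $\cS(\wt U_\bullet)$. Now apply Lemma~\ref{lem.chain}(a).
\end{proof}

\subsection*{Desuspension}

Over a field of characteristic $0$, let $O(c)$ be the class of weakly $S^{2c,c}$-cellular pointed motivic spaces in the sense of Asok, Bachmann and Hopkins \cite{ABH}. It is stable under smashing with any pointed space. By purity, it contains $\wt U$ whenever the complement of $U$ has codimension at least $c$. Iterating their suspension theorem \cite[Theorem 1]{ABH} gives:
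\begin{equation}\label{e.abh}
\text{if $P\in O(c)$ and $c\ge2$, then $P\to\Omega^\infty\Sigma^\infty P$ has $(2c-2)$-connected fibre.}
\end{equation}
We apply this to twisted forms stalk by stalk. This is legitimate because a henselian local ring of a smooth variety is essentially smooth over a copy of its residue field, and every $G$-torsor over it comes from that field. Passing from stalks to sections over a variety lowers connectivity by at most the dimension of the variety.

Since $\kappa$ may be much larger than $n-n_{\max}$, our problem need not lie in the range of \eqref{e.abh}. We therefore exchange $E_c$ for $U_r$ in a bounded number of steps, each performed inside a highly connected join.

\begin{lemma}\label{lem.step}
There is a constant $C_1$ such that, if $0\le a\le\kappa j-C_1$ and $c\ge a+C_1$, then there is a map of motivic $G$-spaces $E_{c+a}\to E_c*U_j$.
\end{lemma}

\begin{proof}
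Let $P=E_c*U_j$. Let $P^s$ be the motivic $G$-space of nullhomotopies of $\one\to\Sigma^\infty\wt P$, and let $P\to P^s$ be the tautological map. The class $\one\to\Sigma^\infty\wt E_c$ vanishes on $E_c$. By Lemmas~\ref{lem.assembly} and~\ref{lem.product}, the class $\one\to\Sigma^\infty\wt E_c\wedge\wt U_j$ vanishes on $E_{c+a}$ if $C_1$ is large. So there is a map $E_{c+a}\to P^s$.

We lift it to $P$ one cell at a time, using \eqref{e.cells}. Let $0\le l<c+a$. To cross a cell, we must lift a section over $\Gamma/G$ along
\begin{equation}\label{e.lift}
P\longrightarrow P^s\times_{\underline{\Map}(\A^l-0,P^s)}\underline{\Map}(\A^l-0,P).
\end{equation}
For $C_1$ large, $U_j$ is nonempty, so its twisted forms over fields have rational points. Over a field, then, $P\simeq\wt E_c\wedge U_j$ lies in $O(c)$, and $P\to P^s$ is the map in \eqref{e.abh}. The functor $\Omega^{2l-1,l}$ lowers connectivity by at most $l$ \cite{Morel}. Hence the fibres of \eqref{e.lift} are $(2c-l-3)$-connected on stalks. This number exceeds $\dim\Gamma$ when $C_1$ is large, so the lift exists.
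\end{proof}

The next lemma will remove the last factor $E_b$.

\begin{lemma}\label{lem.last}
There is a constant $C_2$ such that, if $m\ge b+C_2$, $\kappa j\ge b+C_2$ and $r=nm$, then $\Sigma^4\wt U_r\to\Sigma^4\wt U_r\wedge\wt U_j$ becomes null in $\mathrm H_\bullet(E_b/G)$.
\end{lemma}

\begin{proof}
Divide an $r$-tuple into $n$ blocks of length $m$. A chain of $n+1$ proper subalgebras has a repetition. So $Z_r^M$ is covered by $n$ open sets, on the $i$-th of which the $i$-th block can be omitted without changing the subalgebra generated. On that open set, the $i$-th block gives a subbundle $Q^m\subset N_r^M$. By \eqref{e.strata} and Mayer--Vietoris, $\wt U_r$ is a finite extension of spaces
\[ Z=q_\sharp(K\wedge\Th(Q^m)), \]
where $q$ is the structure map of some stratum $M$ and $K$ is a pointed space over $M$. The number of these spaces is bounded independently of $m$.

For any $Z$, and for each $M$, consider the following sequences of unstable mapping spaces, where twisting by $T$ is understood:
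\begin{align*}
\cF_l^Z(T)&=\Map_{\mathrm H_\bullet(T/G)}\big(\Sigma^2Z,\ \Sigma^4\wt U_r\wedge\wt U_l\big),\\
\cA_l(T)&=\Map_{\mathrm H_\bullet({}^TM)}\big(\Sigma^2\Th(Q^m),\ \Sigma^2\Th(Q^m)\wedge\wt U_l\big).
\end{align*}
If $Z$ has the displayed form, then a point $a$ of $\cA_l$ induces a map $\Sigma^2Z\to\Sigma^2Z\wedge\wt U_l$. So $\cA_\bullet$ acts on $\cF_\bullet^Z$ by composition and concatenation.

Let $\cA_l^s$ be the stable version of $\cA_l$. On stalks, the target in the definition of $\cA_l$ lies in $O(m')$, where $m'=m\operatorname{rank}Q\ge m$. So by \eqref{e.abh}, the connectivity of $\cA_l\langle c\rangle\to\cA_l^s\langle c\rangle$, and of its double delooping, is at least $m-c$ minus a constant. For $C_2$ large, it follows that $\pi_0\cA_l[a,b]\cong\pi_0\cA^s_l[a,b]$ for all $a$ and $l$. The chain of Lemma~\ref{lem.assembly} pulls back to $\cA_\bullet^s$, and so it gives a chain in $\cA_\bullet$ starting at $1$.

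By Lemma~\ref{lem.chain}(c) and closure under extensions, $\cF_\bullet^{\wt U_r}$ is $c$-null in degree $1$, with $c$ independent of $m$ and $b$. The identity of $\Sigma^4\wt U_r$ is an element of $\pi_2\cF_0^{\wt U_r}(E_b)$. By Lemma~\ref{lem.chain}(a), its image in $\cF_j^{\wt U_r}$ vanishes once $\kappa j-c\ge b$.
\end{proof}

\begin{prop}\label{prop.map}
Let $N=18\kappa n+2$. There is a constant $C_3$ such that, for every sufficiently large multiple $s$ of $N$, there is a map of motivic $G$-spaces $E_{\kappa s-C_3}\to U_s$.
\end{prop}

\begin{proof}
We may assume $C_1\ge C_2$. Write $s=Nj$, and put $a=\kappa j-C_1$, $b=2a$, $m=3\kappa j$ and $r=nm$. Applying Lemma~\ref{lem.step} $N-2$ times and concatenating, we obtain
\[ E_{Na}\longrightarrow E_b*U_j^{*(N-2)}\longrightarrow E_b*U',\qquad\text{where } U'=U_r^{*6}. \]
Over $E_b/G$, the space $U_r$ is pointed by $E_b\subset U_{n+b-1}\to U_r$. So there $U'\simeq\Sigma^4\wt U_r\wedge U_r^{\wedge5}$. By Lemma~\ref{lem.last}, the inclusion $U'\to U_{2j}*U'\simeq U'\wedge\wt U_{2j}$ is null over $E_b/G$. In other words, the composite $E_b\times U'\to U'\to U_{2j}*U'$ factors through $E_b$ up to homotopy. As the join is a homotopy pushout, we get
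\[ E_b*U'\longrightarrow U_{2j}*U'\longrightarrow U_{2j+6r}=U_s . \]
Take $C_3=NC_1$.
\end{proof}

\subsection*{End of the proof}

Now let $k$ be any field of characteristic $0$. The algebra $A$ is defined over a finitely generated subfield $k_0$. This descent does not change $\kappa$, because the pairs $(H,S)$ with $H$ in a given $\Gamma$-conjugacy class and with given weights on $\bar A/S$ are parametrized by a variety over $\bar k_0$. Let $G$ be a Levi subgroup of $\Aut(A)$ over $k_0$. Every $\Aut(A)$-torsor over an affine scheme reduces to $G$, since the unipotent radical is filtered by vector groups.

Put $k'=k_0[x]/(x^2+1)$. This is a field of the kind used in Section~\ref{s.stable}, or a product of two such fields. Let $s$ be a large multiple of $N$, and put $a=\kappa s-C_3$ and $V=V_{n+a-1}$. Let $W$ be the space of functions on $V$ spanned by the maximal minors whose index sets have weight less than $a$. Their common zero set is $V-E_a$. Let $h\colon V\times W\to\A^1$ be the evaluation map, and let $J=\{h\ne0\}$. Then $J$ is an affine $G$-variety mapping to $E_a$, and $J\to J/G$ is a torsor over a smooth affine variety. By Propositions~\ref{prop.map} and~\ref{prop.sections}, there is a $G$-morphism $J\to U_s$ over $k'$. Multiplying by a power of $h$, we get a $G$-morphism $\phi\colon V\times W\to V_s$ over $k'$ with $\phi(J)\subset U_s$.

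Let $R$ be a finite type $k$-ring of dimension less than $2a$, and let $B={}^T\!A$ for a $G$-torsor $T$. By \cite[Proposition 5.2]{FRW}, $T$ maps equivariantly to the complement of any closed invariant subset of codimension at least $2a$ in a faithful representation. Apply this to $V\otimes_{k_0}k'$. We get $x\in{}^TV\otimes_{k_0}k'$ such that, at each geometric point of $\Spec R$, either $x$ or its conjugate lies in $E_a$. The $R$-linear map
\[ {}^TW\otimes_{k_0}k'\to R,\qquad y\mapsto\operatorname{Tr}_{k'/k_0}h(x,y), \]
is then surjective. Choose $y$ mapping to $1$. At each geometric point, $\phi(x,y)\in(B\otimes_{k_0}k')^s$ or its conjugate generates the algebra. Hence the $2s$ components of $\phi(x,y)$ generate $B$.

We have shown that $g_A(d)\le2s$ whenever $d<2\kappa s-2C_3$ and $s$ is a large multiple of $N$. Theorem~\ref{thm.upper} follows. \qed

\section{Algebras requiring many generators}\label{s.lower}

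Choose $(p,H,S)$ with $v(W)=\kappa$, where $W=\bar A/S$. If $H$ is a torus, then $v(W)=\dim W$, and we may replace $H$ by its $\ell$-torsion subgroup for a large prime $\ell$. So we can write $\hat H=\bigoplus_{i=1}^m\Z/n_i$, where $n_i>1$ is a power of $p$ for $i\le m_0$, $n_i=0$ for $i>m_0$, and $1\le m_0\le n$. For $d\ge1$ put
\[ \Omega_d=(\mathbb L/p^{d+1})[x_1,\dots,x_m]\big/\big((x_1,\dots,x_m)^{d+1},\ [n_1](x_1),\dots,[n_m](x_m)\big). \]
We regard $x_i$ as the Euler class of the $i$-th basic character. Every representation of $H$ then has an Euler class in $\Omega_d$.

\begin{lemma}\label{lem.drinfeld}
If $\kappa r\le d$, then $e(W)^r\ne0$ in $\Omega_d$.
\end{lemma}

\begin{proof}
Let $D_1$ be the ring of Drinfeld level-$p$ structures on the universal deformation $F$ of a formal group of height $m_0$ over $\bar{\mathbb F}_p$. By \cite[Proposition 4.3]{Drinfeld}, it is a complete regular local ring, and the basis $z_1,\dots,z_{m_0}$ of the level structure is a regular system of parameters. Moreover, $[p](x)$ is a unit times $\prod_z(x+_Fz)$, where $z$ runs over the $p^{m_0}$ points of the level structure. The ring
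\[ D=D_1[[x_1,\dots,x_m]]\big/\big([n_i/p](x_i)-z_i,\ i\le m_0\big) \]
is regular local, with regular parameters $x_1,\dots,x_m$. Let $\mathfrak m$ be its maximal ideal and $\operatorname{ord}$ the $\mathfrak m$-adic valuation.

The $x_i$ define a homomorphism $\xi\colon\hat H\to F(\mathfrak m)$. If $\chi\notin p\hat H$, then $\operatorname{ord}\xi(\chi)=1$. The factorization of $[p](x)$ gives $\operatorname{ord}\xi(p\psi)=\sum_{\lambda\in\hat H[p]}\operatorname{ord}\xi(\psi+\lambda)$. Comparing with \eqref{e.v}, we see that $\operatorname{ord}\xi(\chi)=v(\chi)$ for all $\chi$. So the natural map $\Omega_d\to D/\mathfrak m^{d+1}$ sends $e(W)^r$ to the class of an element of order $\kappa r$, which is nonzero.
\end{proof}

We now realize $\Omega_d$ on an affine scheme of dimension about $d$. The idea of a cohomology theory that ignores points of highly divisible degree is borrowed from Vishik's isotropic motives \cite{Vishik}.

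\begin{lemma}\label{lem.affine}
Let $K=\bar k(t)$. There are an affine $K$-scheme $X$ of finite type and dimension at most $d+m_0$, an $H$-torsor over $X$, and an oriented ring spectrum $\sE\in\SH(K)$, such that $\sE^{2*,*}(X)\cong\Omega_d$ compatibly with Euler classes.
\end{lemma}

\begin{proof}
Let $K'=K(t^{1/p^{d+1}})$, let $\mathcal X$ be the \v Cech nerve of $\Spec K'\to\Spec K$, and let $\wt{\mathcal X}$ be the cofibre of $\mathcal X_+\to S^0$. The latter is an idempotent ring, so $\sE=\MGL\wedge\wt{\mathcal X}$ is an oriented ring spectrum. It becomes zero over every field containing $K'$. For a field of characteristic $0$ we have $\MGL^{2*,*}=\mathbb L$, and $\MGL^{i,j}=0$ for $i>2j$ \cite{Hoyois}. The skeletal filtration of $\mathcal X$ then shows that $\sE^{i,j}(K)=0$ for $i>2j$, and that $\sE^{2*,*}(K)$ is the cokernel of the transfer from $K'$. This cokernel is $\mathbb L/p^{d+1}$.

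Fix a flag of linear subspaces in $\mathbb P^d_K$, and let
\[ Y_0=\bigcup_{a_1+\dots+a_m=d}\mathbb P^{a_1}\times\dots\times\mathbb P^{a_m}\ \subset\ (\mathbb P^d_K)^m, \]
with tautological line bundles $L_1,\dots,L_m$. Cohomology theories represented in $\SH$ satisfy Mayer--Vietoris for closed covers \cite[Section 3.3]{CD}. Together with the projective bundle formula, this gives
\[ \sE^{*,*}(Y_0)=\sE^{*,*}(K)[x_1,\dots,x_m]/(x_1,\dots,x_m)^{d+1},\qquad x_i=e(L_i). \]
Let $Y\to Y_0$ be the product of the $\mathbb G_m$-bundles associated with $L_i^{\otimes n_i}$ for $i\le m_0$. The product of the $\mathbb G_m$-bundles of all the $L_i$ is an $H$-torsor over $Y$. The Gysin sequences and the vanishing for $i>2j$ give $\sE^{2*,*}(Y)=\Omega_d$.

Choose sections $f_0,\dots,f_d$ of an ample line bundle on $Y_0$ with no common zero, and put $q=p^{2d+1}$. Let $X\subset Y$ be the open set where the norm, from $K(t^{1/q})$ to $K$, of $\sum_i t^{i/q}f_i$ does not vanish. It is affine. Over the residue field of a point of $Y-X$, a $q$-th root of $t$ satisfies a nonzero polynomial of degree at most $d$. By Kummer theory, this residue field contains $K'$. So the restriction of $\sE$ to each point of $Y-X$ is zero. By localization and continuity \cite{CD}, $i^*\sE=0$, where $i\colon Y-X\to Y$ is the inclusion. As $i^!\sE$ is a module over $i^*\sE$, it is zero too. Hence $\sE^{*,*}(Y)=\sE^{*,*}(X)$.
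\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
Let $r\ge1$, and let $T\to X$ be the torsor of Lemma~\ref{lem.affine} for $d=\kappa r$. If ${}^T\!\bar A$ had $r$ generators, they could not all lie in the subalgebra ${}^TS$ at any point. They would thus give a nowhere vanishing section of $({}^TW)^{\oplus r}$, contradicting Lemma~\ref{lem.drinfeld}.

The torsor descends to a ring $R$ that is flat and of finite type over $k_1[t]$, for some finite extension $k_1$ of $k$. Then $R$ is a finite type $k$-ring of dimension at most $\kappa r+n+1$, and the corresponding $R$-form of $A$ needs at least $r+1$ generators. The same conclusion holds trivially for $r=0$. Adjoining variables to $R$ raises its dimension and does not change the number of generators. Given $d>n$, take $r=\lfloor(d-n-1)/\kappa\rfloor$, so that $r+1\ge(d-n)/\kappa$. For $d\le n$ there is nothing to prove.
\end{proof}

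\section{Proof of Corollary~\ref{cor.main}}\label{s.cor}

(a) By Theorems~\ref{thm.upper} and~\ref{thm.lower}, we must decide when $\kappa=n-n_{\max}$. If $H$ is elementary abelian and $W^H=0$, then $v(W)=\dim W$. So the stated condition is sufficient. Conversely, suppose that $v(\bar A/S)=n-n_{\max}$. Then $\dim S=n_{\max}$, and $v(\chi)=1$ for every weight $\chi$ of $\bar A/S$. As in Section~\ref{s.lower}, we may assume that $\hat H[p]\ne0$. Then $v(\chi)=1$ forces $\chi\notin p\hat H$, which means that $\chi$ is nontrivial on the elementary abelian group $H[p]$.

(b) Put $q=p^{a+1}$ and choose $N$ with $N^2\ge p^a$. Let $A_1=\mathrm M_N(k)[g]/(g^q-1)$ and $A=A_1\oplus kw$. Equip $A$ with the following operations, each extended by zero:
\begin{itemize}
\item the product of $A_1$;
\item left and right multiplication by the matrix units on $A_1$;
\item the projections onto the summands $\mathrm M_N(k)g^i$ and $kw$;
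\item the linear map $w\mapsto g^{p^a}$.
\end{itemize}
An automorphism acts by a scalar on each summand. It follows that $\Aut(A)=\mu_q$, acting by $g\mapsto\zeta g$ and $w\mapsto\zeta^{p^a}w$. Every subalgebra is a sum of summands. So $A_1$ has codimension $1$, and every other proper subalgebra has codimension at least $N^2$. The character $A/A_1$ is trivial on the proper subgroups of $\mu_q$, while on $\mu_q$ it has $v=p^a$. Hence $\kappa(A)=p^a$. \qed

\appendix
\section{Divisibility of Euler classes in stable cohomotopy}\label{s.app}

In this appendix spectra are topological and $p$-local, equivariant spectra are genuine, and cohomology has coefficients in $\mathbb F_p$. Let $V=(\mu_p)^m$ and $P=S^1\times V$, and let $L$ be the standard character of $S^1$. Put
\[ \rho=\bigoplus_{\lambda\in\hat V}L\otimes\lambda,\qquad \bar\rho=\bigoplus_{0\ne\lambda\in\hat V}\lambda,\qquad\omega=L^{\otimes p}. \]

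\begin{prop}\label{prop.app}
For some $C$ and $\epsilon=C(2\omega+\bar\rho)$, there are stable $P$-maps $y_j\colon S^{j\rho}\to S^{j\omega+\epsilon}$ with $y_0=e(\epsilon)$ and $y_{j+1}e(\rho)=e(\omega)y_j$ for all $j\ge0$.
\end{prop}

We use the vanishing line theorem of Anderson--Davis and Miller--Wilkerson \cite{MW} in the following form. There is a finite set $\mathcal D_m$ of Margolis differentials, consisting of $Q_0,\dots,Q_{m-1}$ and some $P^s_t$ of even degree, with this property. If a module $N$ over the Steenrod algebra vanishes in degrees less than $n_0$ and is free over the subalgebra generated by each element of $\mathcal D_m$, then
\begin{equation}\label{e.line}
\operatorname{Ext}^{s,t}(N,\mathbb F_p)=0\quad\text{for}\quad t-s<(2p^m-2)s+n_0-c_m,
\end{equation}
where $c_m$ depends only on $p$ and $m$. The construction in the next lemma follows Kuhn and Lloyd \cite{KL}.

\begin{lemma}\label{lem.smith}
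There is a retract $F$ of a finite $V$-spectrum such that $H^*F$ is free over each element of $\mathcal D_m$, the map $H^*(F_{hV})\to H^*F$ is onto, and the geometric fixed points $\Phi^VF$ are rationally nontrivial.
\end{lemma}

\begin{proof}
Let $Y$ be the disjoint union of the lens space $S(\CC\oplus\bar\rho)/\mu_p$ and a large complex projective space with trivial action. Then $H^*Y$ has a nonzero free summand over each element of $\mathcal D_m$: the lens space supplies it for the $Q_i$, and the projective space for the $P^s_t$. By J.~Smith's theorem \cite[Theorems C.2.1 and C.2.2]{Ravenel} (see also \cite[Section 6]{KL}), there is an idempotent $\varepsilon\in\Z_{(p)}[\Sigma_l]$, for some $l$, such that $\varepsilon(H^*Y)^{\otimes l}$ is nonzero and free over each element of $\mathcal D_m$. Let $F$ be the corresponding summand of $\Sigma^\infty Y^l_+$.

The cohomology of the lens space is a quotient of $H^*B\mu_p$, and its classifying map extends to the Borel construction. This gives the second property. The fixed set of the lens space consists of $p^m$ circles. So $H^*(Y^V;\Q)$ has the same even and odd dimensions as $H^*Y$. The rank of $\varepsilon$ on a tensor power depends only on these dimensions, which gives the third property.
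\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.app}]
Let $\mathcal H$ be the $P$-spectrum representing Borel cohomology, and let $\bar{\mathcal H}=\fib(\mathbb S\to\mathcal H)$. Since $c_1(\omega)=0$ modulo $p$, the class $e(\omega)$ lifts to a map $\mathbb S\to J=S^\omega\wedge\bar{\mathcal H}$. Put $J'=J\wedge S^{\omega+\bar\rho}$, with its evident map from $\mathbb S$. We claim that
\begin{equation}\label{e.claim}
\operatorname*{colim}_C\ \prod_{j\ge0}\big[\Sigma^iS(j\rho)_+,\ J^{\wedge(j+c)}\wedge J'^{\wedge C}\big]^P=0\qquad\text{for } i\in\Z,\ c\in\{0,1\}.
\end{equation}
Granting this, the map of sequences $S(\bullet\rho)_+\to\mathbb S\to J^{\wedge\bullet}\wedge J'^{\wedge C}$ is null for large $C$. Indeed, the spectrum of maps of sequences is the fibre of a map from the product with $c=0$ to the product with $c=1$. Composing with $\bar{\mathcal H}\to\mathbb S$, we find that $\mathbb S\to S^{\bullet\omega+\epsilon}$ extends over the cofibre $S^{\bullet\rho}$ as a map of sequences. This is the proposition.

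The isotropy groups of $S(j\rho)$ belong to the finite family of subgroups $K\subset P$ with $K\cap S^1=1$. Filter by this family and use the Adams isomorphism \cite{LMS}. For any $P$-spectrum $X$, this exhibits $\map^P(S(j\rho)_+,X)$ naturally as a finite extension of the spectra
\[ \Sigma\big(D(S(j\rho^K)_+)\wedge\Phi^KX\big)_{hP/K}, \]
where $D$ denotes the dual. It suffices to prove the analogue of \eqref{e.claim} for each $K$.

Write $P=K\times P'$ with $P'=S^1\times V'$, where $V'$ has rank $m'$. The $K$-fixed parts of $\rho,\bar\rho,\omega$ are the corresponding representations $\rho',\bar\rho',\omega$ of $P'$. The spectrum $\mathcal R=\Phi^K\mathcal H$ is an $H\mathbb F_p$-algebra with trivial $P'$-action, and it is nonzero because $K$ is elementary abelian. Let $\bar{\mathcal R}=\fib(\mathbb S\to\mathcal R)$. For a $V'$-spectrum $F$, put
\begin{align*}
M_{j,C}&=\big(D(S(j\rho')_+)\wedge S^{(j+c+2C)\omega+C\bar\rho'}\wedge F\big)_{hP'},\\
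\mathbb D_i(F)&=\operatorname*{colim}_C\prod_j\pi_i\big(M_{j,C}\wedge\bar{\mathcal R}^{\wedge(j+c+C)}\big).
\end{align*}
We must show that $\mathbb D_*(\mathbb S)=0$.

The spectra $F$ with $\mathbb D_*(F)=0$ form a thick subcategory. It contains the cells induced from proper subgroups of $V'$, because the transition maps are multiples of $e(\bar\rho')$. Let $F$ be the spectrum of Lemma~\ref{lem.smith} for $V'$. It differs from $\Phi^{V'}F$, taken with trivial action, by a retract of a finite complex of such cells. By the thick subcategory theorem \cite{HS}, the rationally nontrivial finite spectrum $\Phi^{V'}F$ generates $\mathbb S$. So it is enough to show that $\mathbb D_*(F)=0$ for this $F$.

By Atiyah duality, $M_{j,C}$ is a shift of a Thom spectrum over $\mathbb P(j\rho')_{hV'}$ with coefficients in $F$. By Lemma~\ref{lem.smith} and the Leray--Hirsch theorem, its cohomology has a filtration over the Steenrod algebra whose quotients are shifts of $H^*F$. It is therefore free over each element of $\mathcal D_{m'}$. The bottom cell of $M_{j,C}$ has dimension at least $4C-(2p^{m'}-2)j$. By \eqref{e.line}, for $s\ge j$ the $s$-th stage of a minimal Adams resolution of $M_{j,C}$ has no homotopy below degree $4C-c_{m'}$.

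The tower $M_{j,C}\wedge\bar{\mathcal R}^{\wedge s}$ is also an Adams resolution of $M_{j,C}$. By the comparison theorem for resolutions, its map from stage $s+1$ to stage $s$ factors through stage $s+1$ of the minimal one. So for $s\ge j$ this map is zero on $\pi_i$ once $4C>i+c_{m'}$, a condition that does not involve $j$. Each transition map in the colimit defining $\mathbb D_i(F)$ factors as
\[ M_{j,C-1}\wedge\bar{\mathcal R}^{\wedge(s-1)}\to M_{j,C}\wedge\bar{\mathcal R}^{\wedge(s+1)}\to M_{j,C}\wedge\bar{\mathcal R}^{\wedge s},\qquad s=j+c+C, \]
because the second factor $e(\omega)$ of $\mathbb S\to J'$ also lifts to $J$. Hence $\mathbb D_*(F)=0$.
\end{proof}

\end{document}
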